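\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\ACA}{\mathrm{ACA}_0}
\newcommand{\RCA}{\mathrm{RCA}_0}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}

\title[Hindman's theorem for three terms]{Every recursive coloring has an arithmetical solution for Hindman's theorem with sums of at most three terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03D80, 03B30; Secondary 05D10, 37B20}

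\begin{abstract}
We prove that there is an absolute constant $d$ such that every coloring $c$ of $\N$ in $r$ colors has an infinite set $H$, recursive in the $d(r-1)$-th jump of $c$, whose sums of one, two or three distinct elements all have the same color. Consequently Hindman's theorem for sums of at most three terms has exactly the same $\omega$-models as $\ACA$, and it does not imply $\ACA^+$. The solution is read off from a generic point of an arithmetical compact set, and the construction is verified with the first two derived subgroups of an Ellis group.
\end{abstract}

\maketitle

\section{Introduction}

Many theorems of combinatorics assert that every instance of a problem has a solution. To place such a theorem in reverse mathematics, one first asks how hard it is to compute a solution from an instance. For Ramsey's theorem the answer is due to Jockusch \cite{Jockusch}: a recursive coloring of $n$-tuples, $n\geq 2$, has a $\Pi^0_n$ homogeneous set. In particular Ramsey's theorem holds in every $\omega$-model of $\ACA$, that is, in every Turing ideal closed under the jump.

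This paper is about the same question for Hindman's theorem. For $H\subseteq\N$, let $FS(H)$ be the set of nonempty finite sums of distinct elements of $H$, and let $FS^{\leq k}(H)$ be the set of such sums with at most $k$ terms.

\begin{theorem}[Hindman, 1974 \cite{Hindman}]
Every coloring $c:\N\to r$ admits an infinite set $H$ such that $c$ is constant on $FS(H)$.
\end{theorem}

We write $\HT$ for this statement. Its classical bounds are far apart.

\begin{theorem}[Blass, Hirst and Simpson, 1987 \cite{BHS}]
Every coloring $c$ has a solution for $\HT$ that is recursive in $c^{(\omega+1)}$. Some recursive coloring has only solutions that compute $\emptyset'$.
\end{theorem}

Correspondingly, $\HT$ implies $\ACA$ and is provable in $\ACA^+$, the system which provides $\omega$-jumps. Towsner \cite{Towsner} gave a simpler proof of the upper bound, which still uses infinitely many jumps. Liu and Patey \cite{LP} showed that for each non-arithmetical set $C$, every arithmetical coloring has a solution that does not compute $C$.

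Let $\HT^{\leq k}$ be the weaker statement in which only $FS^{\leq k}(H)$ has to be monochromatic, and let $\HT^{\leq k}_r$ be its restriction to $r$ colors. Hindman, Leader and Strauss \cite{HLS} asked whether $\HT^{\leq 2}$ has a proof that does not also prove $\HT$, and Blass \cite{Blass} proposed to study how the strength depends on $k$. The published results point in the direction of hardness. Dzhafarov, Jockusch, Solomon and Westrick \cite{DJSW} derived $\ACA$ from $\HT^{\leq3}_3$. Bompard, Liu and Patey \cite{BLP} derived $\HT$ from the iterated version of $\HT^{\leq2}$. We also have the following two theorems.

\begin{theorem}[Carlucci, Ko{\l}odziejczyk, Lepore and Zdanowski \cite{CKLZ}]\label{thm:cklz}
$\HT^{\leq2}_4$ implies $\ACA$ over $\RCA$.
\end{theorem}

\begin{theorem}[Liao \cite{Liao}]
Some recursive coloring has no $\Delta^0_3$ solution for $\HT^{\leq3}$, and some recursive coloring has no $\Pi^0_3$ solution for $\HT$.
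\end{theorem}

Arithmetical upper bounds are known for restrictions that follow from Ramsey's theorem, such as those of Carlucci \cite{Carlucci}. For $\HT^{\leq k}$ with $k\geq2$, the only upper bound we know of in the literature is the one inherited from $\HT$; the gap is pointed out in \cite{CKLZ} and \cite{Liao}. We prove an arithmetical bound for sums of at most three terms and any number of colors. Apartness is defined in Section 2.

\begin{theorem}\label{thm:main}
There is a constant $d$ such that for every $r\geq1$ and every coloring $c:\N\to r$ there is an infinite set $H\leq_T c^{(d(r-1))}$ with apartness such that $FS^{\leq3}(H)$ is monochromatic. In particular, every recursive coloring has an arithmetical solution for $\HT^{\leq3}$.
\end{theorem}

\begin{corollary}\label{cor:models}
An $\omega$-model of $\RCA$ satisfies $\HT^{\leq3}$ if and only if it satisfies $\ACA$. Hence $\HT^{\leq3}$ does not imply $\ACA^+$, even in the presence of full induction.
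\end{corollary}

Our construction is arithmetical, but its verification uses ultrafilters. We therefore determine the $\omega$-models of $\HT^{\leq 3}$ and do not claim a proof inside $\ACA$. The argument does not reach sums of four terms.

The dynamical proof of $\HT$ by Furstenberg and Weiss \cite{FW} needs a recurrent point proximal to the coloring. We replace that point by an Erd\H{o}s progression, a notion introduced by Kra, Moreira, Richter and Robertson for their density theorems on infinite sumsets \cite{KMRR1,KMRR2}. Those theorems use invariant measures and allow a shift of the sumset. Here no shift is allowed, and we use the $\tau$-topology \cite{EGS,Glasner} instead of measures. The principle that a configuration of bounded length is controlled by boundedly many isometric extensions goes back to Furstenberg \cite{Furstenberg}, and in topological form to Glasner \cite{Glasner94}. The induction on the number of colors, through an $FS$-set that omits one color, follows Towsner \cite{Towsner}. The way we find minimal sets follows \cite{BHS} and Day \cite{Day}, and our full sequences imitate the existentially closed structures of Hrushovski \cite{Hrushovski}.

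Section 2 prepares the dynamical tools. Section 3 proves that every coloring has either an arithmetical solution for $\HT^{\leq3}$ or an arithmetical $FS$-set omitting a color. Section 4 removes the second alternative, and Section 5 lists some questions.

\section{General preparation}

\begin{definition}
For a positive integer $x=2^{n_0}+\dots+2^{n_k}$ with $n_0<\dots<n_k$, put $\lambda(x)=n_0$ and $\mu(x)=n_k$. A set of positive integers has \emph{apartness} if $\mu(x)<\lambda(y)$ for all of its elements $x<y$.
\end{definition}

Throughout Sections 2 and 3 we fix a coloring $c:\N\to r$.

\subsection*{Flows and their codes}

Let $\Z_2$ be the group of $2$-adic integers and let $X=r^{\Z}\times\Z_2$. Let $T$ act by the left shift on the first factor and by adding $1$ on the second. Write $\sigma:X\to\Z_2$ for the projection, and put
\[
E_i=\{(\xi,s)\in X:\xi(0)=i\}\quad(i<r),\qquad a=(c,0),
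\]
where $c$ is extended by $0$ to the negative integers. For $n\in\N$ we have $T^na\in E_i$ iff $c(n)=i$, and $\sigma(T^na)=n$. A point of $X$ is \emph{based} if $\sigma$ vanishes on it. A tuple or sequence is based if all of its terms are.

A \emph{flow} is a countable product of copies of $X$ and of the space $2^X$ of nonempty closed subsets of $X$, with the induced homeomorphism $T$. A set $K$ is \emph{invariant} if it is closed and $TK\subseteq K$. We write $\Orb(y)$ for the closure of $\{T^ny:n\in\N\}$, and $K[z]=\{y:(z,y)\in K\}$. A \emph{minimal set} is a nonempty invariant set with no smaller one inside it, and $y$ is \emph{almost periodic} if $\Orb(y)$ is minimal. For a sequence $\bb$, we write $[\bb]$ for the closure of the set of its terms.

Every flow is compact, metrizable and zero-dimensional, and has a recursive Boolean algebra of clopen sets on which $T$ acts recursively. We code a point or a closed set by the collection of clopen sets that meet it. In Sections 2 and 3, \emph{arithmetical} means recursive in $c^{(m)}$ for some $m$ that depends neither on $c$ nor on $r$. By compactness, each of the following operations costs a bounded number of jumps, uniformly: products, projections, sections and orbit closures; the intersection, or the closure of the union, of a sequence of closed sets; and picking a point in a nonempty closed set.

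\begin{lemma}\label{lem:greedy}
Consider a property of closed subsets of an arithmetical closed set $K$ which holds for $K$, passes to larger sets, and is preserved by intersections of decreasing sequences. Suppose that the collection of clopen $W$ such that $K\setminus W$ has the property is arithmetical. Then some arithmetical set is minimal with the property.
\end{lemma}

\begin{proof}
Go through all clopen sets $W_0,W_1,\dots$, and at stage $n$ remove $W_n$ if what remains still has the property. The final set $P$ has the property. If a proper closed subset of $P$ had it, so would $P\setminus W_n$ for some $W_n$ meeting $P$, and $W_n$ would have been removed.
\end{proof}

The property of containing a nonempty invariant set is of this kind. So every nonempty arithmetical invariant set has an arithmetical minimal subset.

During the construction we keep a \emph{list}. It is one arithmetical almost periodic point $\mathbf p$ of a flow, whose coordinates are objects chosen earlier. Suppose that $K$ is an arithmetical invariant set with $K[\mathbf p]\neq\emptyset$. Take $y_0\in K[\mathbf p]$ and an arithmetical minimal subset of $\Orb(\mathbf p,y_0)$. This subset projects onto $\Orb(\mathbf p)$, so there is an arithmetical $y\in K[\mathbf p]$ such that $(\mathbf p,y)$ is almost periodic. We say that we \emph{adjoin} $y$ to the list. Since $y$ may be a sequence, one such step can add infinitely many points.

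\subsection*{The Ellis group}

The material recalled here is standard; see \cite[Chapters I and IX]{Glasner} or \cite{Auslander}. It is used only in verifications and never in the construction.

The semigroup $\beta\N$, written multiplicatively, acts on every flow by $py=\lim_{n\to p}T^ny$. The map $p\mapsto py$ is continuous, and invariant sets are preserved. A minimal left ideal $L$ of $\beta\N$ is compact and consists of nonprincipal ultrafilters. For every $y$ the set $Ly$ is a minimal subset of $\Orb(y)$, and every minimal subset of $\Orb(y)$ has this form for some $L$. A point is almost periodic iff it is fixed by an idempotent of $L$.

Let $u\in L$ be an idempotent. Then $pu=p$ for all $p\in L$, and $\Gamma=uL$ is a group with identity $u$. If $uy=y$, then the $u$-fixed points of $\Orb(y)$ are the points $gy$ with $g\in\Gamma$.

For a subset $B$ of a flow or of $L$, let $p\circ B$ be the set of limits of nets $T^{n_i}y_i$ with $n_i\to p$ and $y_i\in B$. This is the action of $p$ on the closure of $B$ in the space of closed sets. We have
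\[
pB\subseteq p\circ B,\qquad p\circ(q\circ B)=(pq)\circ B,\qquad p\circ(B\times C)=(p\circ B)\times(p\circ C).
\]
Also $p\circ K\subseteq K$ for invariant $K$, and $(p\circ B)y=p\circ(By)$ for $B\subseteq L$. If $u$ fixes $B$ pointwise and $g\in\Gamma$, then
\begin{equation}\label{eq:circ}
g\circ B=u\circ(gB),
\end{equation}
because $u\circ(gB)\subseteq g\circ B=g\circ(g^{-1}gB)\subseteq u\circ(gB)$.

The \emph{$\tau$-topology} on $\Gamma$ has the closure operator $\cl B=u(u\circ B)$. We quote two facts about it.

\begin{theorem}[see {\cite[Chapter IX]{Glasner}}]\label{thm:tau}
\textup{(1)} The $\tau$-topology is compact and $T_1$. Inversion and all left and right translations are homeomorphisms.

\textup{(2)} Let $J$ be a $\tau$-closed subgroup of $\Gamma$, and let $J'$ be the intersection of the closures of all neighborhoods of $u$ in $J$. Then $J'$ is a $\tau$-closed subgroup, preserved by every automorphism of $J$ that is a homeomorphism, and $J/J'$ is a compact Hausdorff topological group.
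\end{theorem}

From now on, topological words applied to subsets of $\Gamma$ refer to $\tau$ unless we say otherwise. It is immediate from the definition of $J'$ that
\begin{equation}\label{eq:open}
UJ'\subseteq\cl U\quad\text{whenever $U$ is relatively open in a coset $hJ$.}
\end{equation}

\begin{lemma}\label{lem:basic}
\textup{(1)} If $K$ is invariant and $u$ fixes $y$ and $z$, then $\{g\in\Gamma:(y,gz)\in K\}$ is closed.

\textup{(2)} Let $n_i\in\N$ and $g_i\in\Gamma$ be nets such that $n_i\to p$ and $T^{n_i}g_i\to q$ in $\beta\N$. Then $g_i\to(upu)^{-1}uq$ in the $\tau$-topology.
\end{lemma}

\begin{proof}
(1) If $\{y\}\times Bz\subseteq K$, then $\{y\}\times(u\circ B)z\subseteq K$. Now apply $u$.

(2) Let $B$ consist of the $g_i$ with $i$ in a given cofinal set, and let $h=(upu)^{-1}$. Then $q\in p\circ B\subseteq(pu)\circ B$, so $hq\in(hpu)\circ B=u\circ B$. Hence $huq=hq\in\cl B$.
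\end{proof}

In particular stabilizers of $u$-fixed points are closed. Let $G$ be the stabilizer in $\Gamma$ of $0\in\Z_2$. For a based $u$-fixed point $z$, the point $gz$ is based iff $g\in G$. We will use the three groups
\[
G\supseteq G'\supseteq G''=(G')'.
\]
By Theorem \ref{thm:tau}, both $G'$ and $G''$ are normal in $G$.

Let $J$ be a closed subgroup and $uy=y$. We call $B\subseteq Jy$ \emph{dense in $Jy$} if $\{g\in J:gy\in B\}$ is dense in $J$. This does not depend on the choice of $y$ in its orbit, and it is preserved when $B$ is translated by an element of $J$.

\subsection*{Full sequences}

We cannot compute with $\Gamma$, but we can compute dense subsets of some of its orbits.

\begin{definition}
Let $z\in Z$ be almost periodic and let $K\subseteq\Orb(z)\times Y$ be nonempty and invariant, where $Y,Z$ are flows. For a clopen $W\subseteq Z\times Y^n$, let $M_W$ be the invariant set of all $(z',y_1,\dots,y_n)$ such that each $(z',y_j)$ is in $K$ and the forward orbit of $(z',y_1,\dots,y_n)$ misses $W$. A sequence $\bb$ in $K[z]$ is \emph{full in $K$ over $z$} if, for all $n$ and $W$ with $M_W\neq\emptyset$, some $n$ terms of $\bb$ form together with $z$ a point of $M_W$.
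\end{definition}

Each nonempty $M_W$ projects onto the minimal set $\Orb(z)$. So if $z$ is on the list and $K$ is arithmetical, we can adjoin a full sequence, reserving $n$ terms for each nonempty $M_W$. Adding further terms from $K[z]$ does no harm. Note that if $uz=z$, then $uK[z]$ is the set of $u$-fixed points of $K[z]$.

\begin{lemma}\label{lem:full}
Let $\bb$ be full in $K$ over $z$, and suppose that $u$ fixes $z$ and $\bb$.

\textup{(1)} For every $(z',\bb')\in\Orb(z,\bb)$ there is $p\in L$ with $pz=z'$ and $p(uK[z])\subseteq[\bb']$.

\textup{(2)} $u\circ[\bb]=u\circ(uK[z])$.

\textup{(3)} If $uK[z]=Jy$ for a closed subgroup $J$, then the terms of $\bb$ are dense in $Jy$.
\end{lemma}

\begin{proof}
(1) Since each $M_W$ is invariant, $\bb'$ is full over $z'$. Let $\bar y$ be a finite tuple from $uK[z]$ and let $M=L(z,\bar y)$. For each clopen $W$ disjoint from $M$ we have $M\subseteq M_W$, so some tuple $\bar y'$ of terms of $\bb'$ has $(z',\bar y')\notin W$. Letting $W$ increase to the complement of $M$, we find a tuple $\bar y''$ from $[\bb']$ with $(z',\bar y'')\in M$. Thus some $p\in L$ sends $z$ to $z'$ and $\bar y$ into $[\bb']$. By compactness of $L$, one $p$ works for all $\bar y$.

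(2) Take $p$ as in (1) for $(z,\bb)$ itself. The element $up\in\Gamma$ fixes $z$, so it permutes $uK[z]$. Hence $uK[z]\subseteq u[\bb]\subseteq u\circ[\bb]$. This gives one inclusion, and the other holds because the terms of $\bb$ lie in $uK[z]$.

(3) Let $D$ be the set of $g\in J$ such that $gy$ is a term of $\bb$. By the proof of (2), $Jy\subseteq u(u\circ(Dy))=(\cl D)y$. The set $D$, and hence $\cl D$, is preserved by right multiplication by the stabilizer of $y$ in $J$. So $\cl D=J$.
\end{proof}

If $z$ is a based almost periodic point of $X$ or $X^{\N}$, all terms of a point of $\Orb(z)$ have the same value of $\sigma$. Put
\[
I(z)=\{(y,y')\in\Orb(z)^2:\sigma(y)=\sigma(y')\}.
\]
When $uz=z$ we have $uI(z)[z]=Gz$. So a full sequence in $I(z)$ over $z$ is dense in $Gz$, for every $L$ and every $u\in L$ that fixes the list.

\subsection*{Describing the first derived group}

Let $z$ be as in the last paragraph, and let $\bb$ be a sequence in $\Orb(z)$. Fix a recursive metric and put $\rho(y,y')=\inf_{k\in\N}\dist(T^ky,T^ky')$. Let $Q_n$ be the least invariant set that contains $(z,z)$ and all pairs $(z,b)$ such that $b$ is a term of $\bb$ and $\rho(z,b)<2^{-n}$. Define
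\[
Q(z,\bb)=\bigcap_nQ_n.
\]
This set is arithmetical if $z$ and $\bb$ are. It contains the diagonal of $\Orb(z)$, and its definition does not mention $L$ or $u$.

\begin{lemma}\label{lem:position}
Suppose that $uz=z$ and that the terms of $\bb$ form a dense subset of $Gz$. Let $A$ be the stabilizer of $z$ in $\Gamma$, let $\Theta=G/G'A$, and let $F$ be the closure of $Gz$ in the flow. For $y\in F$ put $\pi(y)=gG'A$, where $uy=gz$. Write $Q=Q(z,\bb)$.

\textup{(1)} $\Theta$ is compact Hausdorff, and $\pi:F\to\Theta$ is continuous.

\textup{(2)} $uQ[z]=G'z$.

\textup{(3)} For $b\in Gz$ and $y\in F$, we have $(b,y)\in Q$ iff $\pi(b)=\pi(y)$.
\end{lemma}

\begin{proof}
(1) The image of $A$ in $G/G'$ is compact, so $\Theta$ is the quotient of a compact Hausdorff group by a closed subgroup. Let $\overline G$ be the closure of $G$ in the ordinary topology of $L$. If $g_i\in G$ converge to $q\in\overline G$ in that topology, then $g_i\to uq$ in $\tau$, by Lemma \ref{lem:basic}(2) with $n_i=0$. Since $G/G'$ is regular, it follows that $q\mapsto uqG'$ is continuous on $\overline G$. The map $q\mapsto qz$ from $\overline G$ onto $F$ is a quotient map, so $\pi$ is continuous.

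Next we show that $uQ[z]\subseteq G'z$. Let $t\in uQ[z]$. Choose $g_n\in G$ and $k_n,m_n\in\N$ such that
\[
T^{k_n}(z,g_nz)\to(z,t),\qquad\dist(T^{m_n}z,T^{m_n}g_nz)\to0.
\]
Pass to a subnet along which $k_n$, $T^{k_n}g_n$, $m_n$ and $T^{m_n}g_n$ converge in $\beta\N$, say to $p$, $q$, $p_1$ and $q_1$. Then $pz=z$, $qz=t$ and $p_1z=q_1z$. By Lemma \ref{lem:basic}(2), this subnet of $g_n$ converges in $\tau$ both to $g=(upu)^{-1}uq$ and to $(up_1u)^{-1}uq_1$. The latter element lies in $A$. As $G/G'$ is Hausdorff, $g\in G'A$. Since also $upu\in A$, we get $t=(upu)gz\in G'z$.

This proves the forward direction of (3): if $b=hz$ and $(b,y)\in Q$, then $h^{-1}uy\in uQ[z]\subseteq G'z$.

For the converse, put $U_n=\{g\in G:\rho(z,gz)<2^{-n}\}$. By Lemma \ref{lem:basic}(1) it is an open neighborhood of $u$ in $G$, and $U_nA=U_n$. The set $\{g\in G:(z,gz)\in Q_n\}$ is closed and contains a dense subset of $U_n$. By \eqref{eq:open} it contains $U_nG'A$. Hence, for $b=hz$, we have $(b,gz)\in Q_n$ whenever $\pi(gz)$ lies in a certain open neighborhood of $\pi(b)$. Now let $y\in F$ with $\pi(y)=\pi(b)$. Approximating $y$ by points of $Gz$ and using (1), we get $(b,y)\in Q_n$ for each $n$. This finishes (3), and also gives $G'z\subseteq uQ[z]$.
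\end{proof}

\subsection*{Stabilizers of dense sets}

The next lemma says that an element fixing a dense subset of an orbit moves the other points of that orbit very little.

\begin{lemma}\label{lem:small}
Let $J$ be a closed subgroup of $\Gamma$, let $uy=y$, and let $B$ be dense in $Jy$. Let $S\subseteq\Gamma$ be a set of elements that fix $B$ pointwise.

\textup{(1)} $Sy\subseteq J'y$.

\textup{(2)} Let $K$ be invariant, let $ub=b$, and let $O$ be relatively open in a coset $hJ$. Suppose that for each $g\in O$ there is $s\in S$ with $(b,gsy)\in K$. Then $(b,gy)\in K$ for each $g\in O$.
\end{lemma}

\begin{proof}
Let $D=\{g\in J:gy\in B\}$.

(1) Let $s\in S$, let $U$ be an open neighborhood of $u$ in $J$, and put $D_U=D\cap U$. Then $u\in\cl D_U$ and $sD_Uy=D_Uy$. Therefore
\[
sy\in\cl(sD_U)y=u(u\circ(sD_Uy))=u(u\circ(D_Uy))=\cl(D_U)y\subseteq\cl(U)y.
\]
So the closed sets $\{g\in\cl U:gy=sy\}$ have the finite intersection property. An element $g$ of all of them lies in $J'$.

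(2) Suppose that $g\in O$, $t=gy$ and $(b,t)\notin K$. Consider the invariant set
\[
K^\flat=\{(t',t''):\text{for some $b'$, }(b',t')\in\Orb(b,t)\text{ and }(b',t'')\in K\}.
\]
Clearly $(b,t'')\in K$ implies $(t,t'')\in K^\flat$. The minimal set $\Orb(b,t)$ is not contained in $K$, so it is disjoint from $K$, and hence $(t,t)\notin K^\flat$. Thus the set of $g_1\in O$ with $(t,g_1y)\notin K^\flat$ is relatively open and contains $g$. Since $g_1\mapsto g_1^{-1}g$ is a homeomorphism from $hJ$ onto $J$, we can choose such a $g_1$ with $g_1^{-1}g\in D$, that is, with $g_1^{-1}t\in B$.

For $s\in S$, the element $g_1s^{-1}g_1^{-1}$ sends $(t,g_1sy)$ to $(t,g_1y)$. Hence $(t,g_1sy)\notin K^\flat$, and so $(b,g_1sy)\notin K$. This holds for every $s\in S$, contrary to the assumption on $g_1\in O$.
\end{proof}

\section{Proof of the dichotomy}

In this section we prove the following theorem.

\begin{theorem}\label{thm:dichotomy}
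There is a constant $d$ such that for every coloring $c:\N\to r$ there is an infinite set $H\leq_Tc^{(d)}$ with apartness for which one of the following holds.

\textup{(i)} $FS^{\leq3}(H)$ is monochromatic.

\textup{(ii)} Some color $i<r$ does not occur on $FS(H)$.
\end{theorem}

\subsection*{Strategy}

We begin with a dynamical criterion for each alternative. The first is the Erd\H{o}s progression argument of \cite{KMRR1,KMRR2}.

\begin{lemma}\label{lem:erdos}
Let $y,y'\in E_i$ be arithmetical, with $y$ based. Suppose that for all clopen sets $W,W'\subseteq E_i$ with $y\in W$ and $y'\in W'$ there is $n\geq1$ such that
\[
T^n(a,y,y')\in W\times W'\times E_i.
\]
Then there is an arithmetical infinite set $H$ with apartness such that $FS^{\leq3}(H)$ has color $i$.
\end{lemma}

\begin{proof}
Start with $W_0=W_0'=E_i$. Given $W_k\ni y$ and $W_k'\ni y'$, take $n_k$ as in the hypothesis and put
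\[
W_{k+1}=W_k\cap T^{-n_k}W_k'\cap\sigma^{-1}(2^{\mu(n_k)+1}\Z_2),\qquad W_{k+1}'=W_k'\cap T^{-n_k}E_i.
\]
These sets again contain $y$ and $y'$. Since $T^{n_l}a\in W_l$, the set $H=\{n_l:l\in\N\}$ has apartness and its elements have color $i$. For $k<l$ we have $T^{n_k+n_l}a\in W_k'\subseteq E_i$. For $j<k<l$ we also have $W_k'\subseteq T^{-n_j}E_i$, so $T^{n_j+n_k+n_l}a\in E_i$.
\end{proof}

\begin{lemma}\label{lem:omit}
Let $C\subseteq X$ be an arithmetical closed set of based points. Suppose that for every clopen $U\supseteq C$ there is $n\geq1$ with $T^n(C\cup\{a\})\subseteq U\setminus E_i$. Then there is an arithmetical infinite set $H$ with apartness such that the color $i$ does not occur on $FS(H)$.
\end{lemma}

\begin{proof}
Start with $U_0=X$. Given $U_k\supseteq C$, take $n_k$ as in the hypothesis and put
\[
U_{k+1}=U_k\cap T^{-n_k}(U_k\setminus E_i)\cap\sigma^{-1}(2^{\mu(n_k)+1}\Z_2)\supseteq C.
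\]
By induction on $m$, if $k_1<\dots<k_m$, then $T^{n_{k_1}+\dots+n_{k_m}}a\in U_{k_1}\setminus E_i$. Take $H=\{n_k:k\in\N\}$.
\end{proof}

Here is the plan, informally. The hypothesis of Lemma \ref{lem:erdos} is a countable conjunction of open conditions on $(y,y')$, so we try to meet it by a generic point of an arithmetical compact set. Modulo $G'$, such a pair should look like $(gua,g^2ua)$ for some $g\in G$. We let $g$ vary, and we also let $y$ and $y'$ vary independently within their $G'$-orbits. With this much freedom, an invariant set that contains $(a,y,y')$ for an open set of pairs must contain a product of three $G''$-orbits.

Near $g=u$, either the small fibers from which we draw $y$ and $y'$ contain every color, or Lemma \ref{lem:omit} applies. In the first case we have no control over the color of the third point of the progression. But we do not need it: we look at that color first, and then give the same color to $y$ and $y'$.

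\subsection*{Construction}

Every object in the following four steps is arithmetical, and none depends on a choice of $L$ or $u$.

\smallskip\noindent\textbf{Step 1: locating $a$.}
Choose a minimal set $Y\subseteq\Orb(a)$. It projects onto $\Z_2$, so we may start the list with a based point $y_0\in Y$. Adjoin a sequence $\bb^1$ that is full in $I(y_0)$ over $y_0$. Choose a minimal set $M_1\subseteq\Orb(y_0,\bb^1,a)$ whose last coordinate lies in $Y$, and adjoin a point $a_1$ with $(y_0,\bb^1,a_1)\in M_1$. Then $a_1\in Y$ is based. Adjoin a sequence that is full in $Q(a_1,\bb^1)$ over $a_1$. We regard this sequence as a single based point $z_0\in X^{\N}$, and we put $Z=\Orb(z_0)$.

\smallskip\noindent\textbf{Step 2: the space of pairs.}
Adjoin a sequence $\bb=(b_j)_{j\in\N}$ that is full in $I(z_0)$ over $z_0$, with $b_0=z_0$. Put $Q=Q(z_0,\bb)$. Adjoin a sequence $\be$ that is full in $Q$ over $z_0$, with $\be(0)=z_0$. For all $j$ simultaneously, adjoin $\bff_j,\bff_j'\in\Orb(\be)$ such that
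\begin{equation}\label{eq:square}
\bff_j(0)=b_j,\qquad(b_j,\bff_j'(0))\in\Orb(z_0,b_j).
\end{equation}
This is possible because $\Orb(\be)$ and $\Orb(z_0,b_j)$ both project onto $Z$. Let $P_0\subseteq Z\times Z$ be the closure of $\bigcup_j[\bff_j]\times[\bff_j']$.

Call a closed set $P\subseteq P_0$ \emph{rich} if for every $j$ there are $\bff,\bff'\in\Orb(\be)$ with
\[
(b_j,\bff(0))\in Q,\qquad[\bff]\times[\bff']\subseteq P.
\]
The set $P_0$ is rich. For each $j$ the pairs $(\bff,\bff')$ in question form a compact set, so Lemma \ref{lem:greedy} applies. Fix a minimal rich set $P$. Using richness for $j=0$, fix a point $(z_1^*,z_2^*)\in P$ with $(z_0,z_1^*)\in Q$. The points $z_1^*$ and $z_2^*$ are not put on the list.

\smallskip\noindent\textbf{Step 3: the fibers.}
Choose a minimal set $M_2\subseteq\Orb(y_0,\bb^1,a,z_1^*,z_2^*)$ that projects onto $M_1$. For $\ell=1,2$, let $Y_\ell\subseteq Z\times X$ be the projection of $M_2$ to the coordinates of $(z_\ell^*,a)$. Adjoin a sequence $\bk_\ell$ that is full in $Y_\ell$ over $z_0$. Choose a minimal set
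\[
M_3\subseteq\Orb(y_0,\bb^1,a,z_1^*,z_2^*,z_0,[\bk_1],[\bk_2])
\]
that projects onto $M_2$. Let $Z_\ell\subseteq Z\times2^X$ be its projection to the coordinates of $(z_0,[\bk_\ell])$. By invariance,
\begin{equation}\label{eq:fiber}
C\subseteq Y_\ell[z]\quad\text{for all }(z,C)\in Z_\ell.
\end{equation}

\smallskip\noindent\textbf{Step 4: lifting the space of pairs.}
For all $j,k$ simultaneously, adjoin points $v_{jk}\in Z_1$ and $v_{jk}'\in Z_2$ whose first coordinates are $\bff_j(k)$ and $\bff_j'(k)$. Let $\tilde P_0\subseteq Z_1\times Z_2$ be the closure of the set of all pairs $(v_{jk},v_{jk'}')$. It projects onto $P_0$. By Lemma \ref{lem:greedy}, fix a closed set $\tilde P\subseteq\tilde P_0$ that is minimal among those whose projection contains $P$. Its projection is exactly $P$. Fix a point $(w_1^*,w_2^*)\in\tilde P$ that projects to $(z_1^*,z_2^*)$.

\smallskip
This ends the construction.

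\subsection*{Verification, part 1}

We first describe the constructed objects in terms of $G$. Choose a minimal left ideal $L$ with
\[
M_3=L(y_0,\bb^1,a,z_1^*,z_2^*,z_0,[\bk_1],[\bk_2]),
\]
and an idempotent $u\in L$ that fixes the whole list. Put $a'=ua$. This is a based point of $Y$.

By Lemma \ref{lem:full}(3), the terms of $\bb^1$ are dense in $Gy_0=Ga'=Ga_1$. Both $(y_0,\bb^1,a')$ and $(y_0,\bb^1,a_1)$ are $u$-fixed points of $M_1$, so some element of $\Gamma$ fixes $\bb^1$ and sends $a'$ to $a_1$. Lemma \ref{lem:small}(1) gives $a_1\in G'a'$. By Lemmas \ref{lem:position}(2) and \ref{lem:full}(3),
\begin{equation}\label{eq:dense}
\text{the terms of $z_0$ are dense in $G'a'$.}
\end{equation}

The terms of $\bb$ are dense in $Gz_0$. Let $A$, $\Theta$, $F$ and $\pi$ be given by Lemma \ref{lem:position} for $z_0$ and $\bb$, and put $\theta_0=\pi(z_0)$. The map $g\mapsto g\theta_0$ from $G$ onto $\Theta$ is continuous and open. The terms of $\be$ lie in $G'z_0$.

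By \eqref{eq:square}, for each $j$ there is $g\in G$ with $(b_j,\bff_j'(0))=g(z_0,b_j)$. For this $g$,
\begin{equation}\label{eq:terms}
\bff_j(k)\in gG'z_0\quad\text{and}\quad\bff_j'(k)\in g^2G'z_0\quad\text{for all }k.
\end{equation}
In particular $P_0\subseteq F\times F$. The set $\{(g\theta_0,g^2\theta_0):g\in G\}$ is closed in $\Theta^2$, because $G/G'$ is a compact topological group. So it contains $(\pi(z_1),\pi(z_2))$ for every $(z_1,z_2)\in P_0$. Since $\pi(z_1^*)=\theta_0$, it follows that $\pi(z_2^*)=\theta_0$ too.

For $\ell=1,2$ we may therefore write
\[
\hat z_\ell=uz_\ell^*=\gamma_\ell z_0\quad\text{with }\gamma_\ell\in G'.
\]
Let $S_\ell=\gamma_\ell A\gamma_\ell^{-1}$ be the stabilizer of $\hat z_\ell$, and put $R_\ell=S_\ell a'$. Note that $G'S_\ell=G'A$.

\begin{lemma}\label{lem:fibers}
For $\ell=1,2$ and $g\in\Gamma$ the following hold.

\textup{(1)} $S_\ell$ fixes pointwise a dense subset of $G'a'$, and $R_\ell\subseteq G''a'$.

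\textup{(2)} $uY_\ell[g\hat z_\ell]=gR_\ell$.

\textup{(3)} The point $w_\ell=(\hat z_\ell,u\circ R_\ell)$ lies in $Z_\ell$, and $gw_\ell=(g\hat z_\ell,u\circ(gR_\ell))$. This is the only $u$-fixed point of $Z_\ell$ with first coordinate $g\hat z_\ell$. In particular $S_\ell$ fixes $w_\ell$, and $uw_\ell^*=w_\ell$.
\end{lemma}

\begin{proof}
(1) By \eqref{eq:dense}, the terms of $\hat z_\ell=\gamma_\ell z_0$ are dense in $G'a'$. Apply Lemma \ref{lem:small}(1) with $J=G'$.

(2) We have $Y_\ell=L(z_\ell^*,a)=L(\hat z_\ell,a')$, so its $u$-fixed points are the points $(h\hat z_\ell,ha')$ with $h\in\Gamma$.

(3) We have $Z_\ell=L(z_0,[\bk_\ell])$. By Lemma \ref{lem:full}(2) and part (2),
\[
u(z_0,[\bk_\ell])=(z_0,u\circ(\gamma_\ell^{-1}R_\ell)).
\]
Applying $g\gamma_\ell$ and using \eqref{eq:circ} gives the formula for $gw_\ell$. Every $u$-fixed point of $Z_\ell$ has this form. If $g\hat z_\ell=h\hat z_\ell$, then $gR_\ell=hR_\ell$, which gives uniqueness.
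\end{proof}

The minimality of $P$ makes its open subsets large in three independent directions: along $G$, and along $G'$ in each of the two coordinates.

\begin{lemma}\label{lem:large}
Let $V_1,V_2\subseteq Z$ be open sets such that $V=V_1\times V_2$ meets $P$. Then there are a finite set $\Delta\subseteq G'$ and a nonempty open set $\Omega=\Omega G'A\subseteq G$ with the following property. For each $h\in\Omega$ there are $p,p'\in L$ such that
\[
up=h,\qquad up'\in G,\qquad pG'z_0\times p'G'z_0\subseteq P,
\]
and such that $B_1\Delta=B_2\Delta=G'$, where
\[
B_1=\{\eta\in G':p\eta z_0\in V_1\},\qquad B_2=\{\eta\in G':p'\eta z_0\in V_2\}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of $(p,p')\in L^2$ with $pG'z_0\times p'G'z_0\subseteq P$. It is compact in the ordinary topology, and $\theta(p,p')=\pi(pz_0)$ is a continuous function on it. For $(p,p')\in\mathcal A$ the points $pz_0$ and $p'z_0$ are based, so $up,up'\in G$.

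By richness of $P$ and Lemmas \ref{lem:full}(1) and \ref{lem:position}(3), the image $\theta(\mathcal A)$ contains every $\pi(b_j)$. These points are dense in $\Theta$, so $\theta(\mathcal A)=\Theta$.

Let $\mathcal A_0$ be the closed set of $(p,p')\in\mathcal A$ for which $pG'z_0\times p'G'z_0$ misses $V$. If $\theta(\mathcal A_0)$ were all of $\Theta$, then the sequences $p\be$ and $p'\be$ for $(p,p')\in\mathcal A_0$ would show, by Lemma \ref{lem:position}(3), that $P\setminus V$ is rich. This contradicts the minimality of $P$. So there is a nonempty open $\Theta_0\subseteq\Theta$ whose closure misses $\theta(\mathcal A_0)$. Let $\Omega=\{h\in G:h\theta_0\in\Theta_0\}$.

The compact set $\mathcal A_1=\theta^{-1}(\overline{\Theta_0})$ is covered by the open sets
\[
\{(p,p'):(p\delta z_0,p'\delta'z_0)\in V\},\qquad\delta,\delta'\in G'.
\]
Hence it is covered by those with $\delta,\delta'$ in some finite set $\Delta_0$. The set $\mathcal A_1$ is preserved by $(p,p')\mapsto(p\eta,p'\eta)$ for $\eta\in G'$. So for each $(p,p')\in\mathcal A_1$ and each $\eta\in G'$, the set $\eta\Delta_0$ meets both $B_1$ and $B_2$. Put $\Delta=\Delta_0^{-1}$.

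Finally let $h\in\Omega$, and take $(p,p')\in\mathcal A_1$ with $\theta(p,p')=h\theta_0$. Then $h=(up)\kappa$ for some $\kappa\in G'A$. Since $\kappa G'z_0=G'z_0$, we may replace $p$ by $p\kappa$.
\end{proof}

\subsection*{Verification, part 2}

The following lemma is the core of the proof. It treats all colors at once.

\begin{lemma}\label{lem:core}
Let $\tilde V$ be a nonempty relatively open subset of $\tilde P$. For each $i<r$, let $W_i,W_i'\subseteq X$ be clopen and let $K_i\subseteq X^3$ be invariant. Suppose that for every $((z,C),(z',C'))\in\tilde V$ and every $i<r$ there are
\[
y\in C\cap W_i\quad\text{and}\quad y'\in C'\cap W_i'\quad\text{with}\quad T(a,y,y')\in K_i.
\]
Then $K_i$ meets $W_i\times W_i'\times E_i$ for some $i<r$.
\end{lemma}

\begin{proof}
By the minimality of $\tilde P$, the projection of $\tilde P\setminus\tilde V$ is a proper closed subset of $P$. So there is an open box $V=V_1\times V_2$ that meets $P$ and is such that every point of $\tilde P$ over $P\cap V$ lies in $\tilde V$. Let $\Delta$ and $\Omega$ be given by Lemma \ref{lem:large}.

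\smallskip\noindent\emph{Step 1: each $K_i$ contains a product of $G''$-orbits.}
Fix $h\in\Omega$, take $p,p',B_1,B_2$ as in Lemma \ref{lem:large}, and put $h'=up'$. Let
\[
D_1=hB_1\gamma_1^{-1}\subseteq hG',\qquad D_2=h'B_2\gamma_2^{-1}\subseteq h'G'.
\]
Consider the invariant sets
\[
\tilde K_i=\{(x,z,z'):(x,y,y')\in K_i\text{ for some }y\in Y_1[z]\text{ and }y'\in Y_2[z']\}.
\]
For $\eta_1\in B_1$ and $\eta_2\in B_2$, the pair $(p\eta_1z_0,p'\eta_2z_0)$ lies in $P\cap V$, so it lifts to a point of $\tilde V$. By the hypothesis and \eqref{eq:fiber}, we have $T(a,p\eta_1z_0,p'\eta_2z_0)\in\tilde K_i$ for every $i$. Since $u$ is nonprincipal, it follows that
\begin{equation}\label{eq:star}
(a',g_1\hat z_1,g_2\hat z_2)\in\tilde K_i\quad\text{for all }i<r
\end{equation}
whenever $g_1\in D_1$ and $g_2\in D_2$. By Lemma \ref{lem:basic}(1), applied to one variable at a time, \eqref{eq:star} holds for all $g_1\in\cl D_1$ and $g_2\in\cl D_2$.

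Let $O_1$ and $O_2$ be the interiors of $\cl D_1$ and $\cl D_2$ relative to $hG'$ and $h'G'$. When finitely many closed sets cover a space, the union of their interiors is dense. Since $D_1\gamma_1\Delta=hG'$ and $D_2\gamma_2\Delta=h'G'$, we obtain
\begin{equation}\label{eq:cover}
O_1\gamma_1\Delta\text{ is dense in }hG',\qquad O_2\neq\emptyset.
\end{equation}
Note that $O_1$ and $O_2$ do not depend on $i$.

Apply $u$ to the witnesses in \eqref{eq:star} and use Lemma \ref{lem:fibers}(2). We see that for all $g_1\in O_1$, $g_2\in O_2$ and $i<r$ there are $s_1\in S_1$ and $s_2\in S_2$ with
\[
(a',g_1s_1a',g_2s_2a')\in K_i.
\]
We now remove $s_1$ and $s_2$ by Lemma \ref{lem:small}(2) with $J=G'$, which applies by Lemma \ref{lem:fibers}(1). First use it with $b=(a',g_2\hat z_2)$ and the invariant set
\[
\{((x,z'),y):(x,y,y')\in K_i\text{ for some }y'\in Y_2[z']\}.
\]
It shows that for all $g_1\in O_1$ and $g_2\in O_2$ there is $s_2\in S_2$ with $(a',g_1a',g_2s_2a')\in K_i$. Then use it with $b=(a',g_1a')$ and the set $K_i$. The result is
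\[
\{a'\}\times O_1a'\times O_2a'\subseteq K_i.
\]
By Lemma \ref{lem:basic}(1) and \eqref{eq:open}, we may replace $O_\ell$ by $O_\ell G''$ here. Since $G''$ is normal in $G$, the sets $O_\ell G''$ are preserved by left multiplication by $G''$. Acting by $G''$, we conclude that
\begin{equation}\label{eq:box}
G''a'\times O_1G''a'\times O_2G''a'\subseteq K_i\quad\text{for all }i<r.
\end{equation}

\smallskip\noindent\emph{Step 2: varying $h$.}
Consider the invariant set
\[
K^*=\Big\{((z,C),(z',C'))\in Z_1\times Z_2:C\times C'\times\{x\}\subseteq\bigcap_{i<r}K_i\text{ for some }x\in X\Big\}
\]
and the closed set $\Phi=\{g\in G:(w_1,gw_2)\in K^*\}$. Neither depends on $h$. Let $g\in O_1$ and $g_2\in O_2$. By \eqref{eq:box} and Lemma \ref{lem:fibers}(1), each $K_i$ contains $R_1\times gR_2\times\{g_2a'\}$, and therefore also
\[
(u\circ R_1)\times(u\circ(gR_2))\times\{g_2a'\}.
\]
By Lemma \ref{lem:fibers}(3), this shows that $O_1\subseteq\Phi$. By \eqref{eq:cover}, the closed set $\Phi\gamma_1\Delta$ contains $hG'$.

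Since $h\in\Omega$ was arbitrary, $\Omega\subseteq\Phi\gamma_1\Delta$. So one of the finitely many closed sets $\Phi\gamma_1\delta$ with $\delta\in\Delta$ contains a nonempty open subset of $\Omega$. As $\Omega G'=\Omega$, the set $\Phi$ itself contains a nonempty open set $U\subseteq\Omega$. By \eqref{eq:open} we have $UG'\subseteq\Phi$. Also $\Phi S_2=\Phi$ and $G'S_2=G'A$. Hence
\[
\Omega_1=UG'A\subseteq\Phi\cap\Omega.
\]
The set $\Omega_1$ is the preimage in $G$ of the nonempty open set $U\theta_0\subseteq\Theta$.

\smallskip\noindent\emph{Step 3: returning to $\tilde V$.}
Apply Lemma \ref{lem:large} to some $h\in\Omega_1$. Since $B_1$ and $B_2$ are nonempty, there is $(z_1,z_2)\in P\cap V$ with $\pi(z_1)=h\theta_0$. Lift it to a point of $\tilde V$. This point lies in the set of all $((z,C),(z',C'))\in\tilde P_0$ such that
\begin{equation}\label{eq:near}
\pi(z)\in U\theta_0,\qquad C\cap W_i\neq\emptyset\ \text{ and }\ C'\cap W_i'\neq\emptyset\quad\text{for all }i<r.
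\end{equation}
These conditions are open in $\tilde P_0$. So some pair $(v_{jk},v_{jk'}')=((z,C),(z',C'))$ satisfies them.

Take $g$ as in \eqref{eq:terms} for this $j$. Then $g\theta_0=\pi(z)$, so $g\in\Omega_1$. We can write $z=g_1\hat z_1$ and $z'=g_2\hat z_2$ with $g_1\in gG'$ and $g_2\in g^2G'$. Then
\[
g_1^{-1}g_2\in gG'\subseteq\Omega_1\subseteq\Phi.
\]
The points $v_{jk}$ and $v_{jk'}'$ are on the list, so they are fixed by $u$. By Lemma \ref{lem:fibers}(3),
\[
(v_{jk},v_{jk'}')=(g_1w_1,g_2w_2)=g_1(w_1,g_1^{-1}g_2w_2)\in K^*.
\]
Hence there is a single point $x\in X$ such that $C\times C'\times\{x\}\subseteq K_i$ for all $i$. Let $i$ be the color with $x\in E_i$. By \eqref{eq:near}, $K_i$ meets $W_i\times W_i'\times E_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Note first that if $(z,C)\in Z_\ell$ and $z$ is based, then $C$ consists of based points. Indeed, $\sigma$ agrees on the two coordinates of $Y_\ell$, and \eqref{eq:fiber} holds. There are two cases.

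\smallskip\noindent\emph{Case 1: for some $\ell$ and $i$, the point $w_\ell^*=(z_\ell^*,C^*)$ is a limit of points $(z,C)\in Z_\ell$ with $C\cap E_i=\emptyset$.}
We check the hypothesis of Lemma \ref{lem:omit} for $C^*$. Given a clopen $U\supseteq C^*$, choose $(z,C)\in Z_\ell$ with $C\subseteq U\setminus E_i$. Since $Z_\ell$ is minimal, there is $q\in L$ with $(z,C)=qw_\ell^*$. By Lemma \ref{lem:fibers}(3), $qw_\ell^*=quw_\ell^*=qw_\ell$. Thus
\[
C=q\circ C^*=q\circ(u\circ R_\ell),
\]
and this set contains $qa'=qa$. It follows that $q\circ(C^*\cup\{a\})=C\subseteq U\setminus E_i$. So the set of $n$ with $T^n(C^*\cup\{a\})\subseteq U\setminus E_i$ belongs to the nonprincipal ultrafilter $q$. Lemma \ref{lem:omit} now gives alternative (ii).

\smallskip\noindent\emph{Case 2: otherwise.}
Then $(w_1^*,w_2^*)$ has a clopen neighborhood $\tilde V_0$ in $\tilde P$ such that, at every point $((z,C),(z',C'))$ of $\tilde V_0$, both $C$ and $C'$ meet every $E_i$.

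For $i<r$ and clopen $W,W'\subseteq E_i$, let $K(i,W,W')$ be the invariant set of points of $X^3$ whose forward orbit misses $W\times W'\times E_i$. Let $N(i,W,W')$ be the closed set of all $((z,C),(z',C'))\in\tilde P$ for which there are $y\in C\cap W$ and $y'\in C'\cap W'$ with $T(a,y,y')\in K(i,W,W')$.

We claim that there are a color $i$ and a nonempty clopen $\tilde V\subseteq\tilde V_0$ in which all the sets $N(i,W,W')$ are nowhere dense. If not, we can go through the colors one after another, and find nonempty clopen sets $\tilde V_0\supseteq\tilde V_1\supseteq\dots\supseteq\tilde V_r$ and clopen sets $W_i,W_i'\subseteq E_i$ with $\tilde V_{i+1}\subseteq N(i,W_i,W_i')$. Apply Lemma \ref{lem:core} to $\tilde V_r$ and $K_i=K(i,W_i,W_i')$. It says that some $K_i$ meets $W_i\times W_i'\times E_i$, which contradicts the definition of $K_i$. This proves the claim.

Fix such $i$ and $\tilde V$. The sets $N(i,W,W')$ are uniformly arithmetical. So the usual proof of the Baire category theorem, by finite extensions, yields an arithmetical point $((z,C),(z',C'))\in\tilde V$ outside all of them. Choose arithmetical points $y\in C\cap E_i$ and $y'\in C'\cap E_i$. They are based, and they satisfy the hypothesis of Lemma \ref{lem:erdos}. This gives alternative (i).

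\smallskip
In both cases $H$ is obtained from $c$ by a fixed finite number of operations, each of which costs a number of jumps that depends neither on $c$ nor on $r$. The choice of the case, and of $\ell$, $i$ and $\tilde V$, is a finite amount of information. Hence $H\leq_Tc^{(d)}$ for an absolute constant $d$.
\end{proof}

\section{Solvability for any number of colors}

It remains to iterate Theorem \ref{thm:dichotomy}. Apartness is what allows us to do so.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d$ be the constant of Theorem \ref{thm:dichotomy}. We use induction on $r$, for all colorings at once. If $r=1$, the powers of $2$ form a solution.

Let $r>1$, and apply Theorem \ref{thm:dichotomy} to $c$. In alternative (i) we are done. In alternative (ii) we have a set $H_0=\{h_0<h_1<\dots\}\leq_Tc^{(d)}$ with apartness such that $FS(H_0)$ omits a color. For finite nonempty $B\subseteq\N$, define
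\[
\phi\Big(\sum_{j\in B}2^j\Big)=\sum_{j\in B}h_j.
\]
Put $c_1(n)=c(\phi(n))$ for $n\geq1$, and $c_1(0)=c_1(1)$. Then $c_1\leq_Tc^{(d)}$, and $c_1$ takes at most $r-1$ values. By the induction hypothesis there is an infinite set
\[
H_1\leq_Tc_1^{(d(r-2))}\leq_Tc^{(d(r-1))}
\]
with apartness such that $c_1$ is constant on $FS^{\leq3}(H_1)$.

Let $H=\phi(H_1)$. Since $\phi$ is increasing, $H\leq_TH_0\oplus H_1\leq_Tc^{(d(r-1))}$. Since both $H_0$ and $H_1$ have apartness, so does $H$. Distinct elements of $H_1$ have disjoint sets of binary digits, so $FS^{\leq3}(H)=\phi(FS^{\leq3}(H_1))$. Hence $c$ is constant on $FS^{\leq3}(H)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:models}]
An $\omega$-model of $\ACA$ contains, together with $c$, every set recursive in a finite jump of $c$. So it satisfies $\HT^{\leq3}$ by Theorem \ref{thm:main}. The converse follows from Theorem \ref{thm:cklz}. The arithmetical sets form an $\omega$-model of $\ACA$ that does not contain $\emptyset^{(\omega)}$, and every $\omega$-model satisfies full induction.
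\end{proof}

Because our solutions have apartness, passing to sets of binary digits gives the same bound for the finite unions theorem with unions of at most three blocks. We also obtain a reformulation, over $\omega$-models, of the question of Hindman, Leader and Strauss.

\begin{corollary}
The statements $\HT^{\leq2}$ and $\HT^{\leq3}$ have the same $\omega$-models over $\RCA$. Every such model satisfies $\HT$ if and only if every coloring $c$ has a solution for $\HT$ that is recursive in some finite jump of $c$.
\end{corollary}

\begin{proof}
By Theorems \ref{thm:cklz} and \ref{thm:main}, the $\omega$-models of either statement are exactly the Turing ideals closed under the jump. The least such ideal containing $c$ consists of the sets recursive in some finite jump of $c$.
\end{proof}

\section{Open questions}

Our solutions are constructed with finitely many jumps, but we verified the construction with the help of $\beta\N$.

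\smallskip\noindent{\bfseries Question 1}: Is $\HT^{\leq3}_r$ provable in $\ACA$ for each fixed $r$?

\smallskip
The bound of three terms enters in Lemma \ref{lem:core}. We can keep the first two points of a progression in fibers that contain every color, and the color of the third point then decides which color we use. With four terms there would be two points whose colors we do not control, and we see no reason why they should agree.

\smallskip\noindent{\bfseries Question 2}: Does every recursive coloring have an arithmetical solution for $\HT^{\leq4}$? If not, does $\HT^{\leq k}$ imply $\HT$ over $\RCA$ for some fixed $k$?

\smallskip
Finally, we have made no attempt to economize on jumps.

\smallskip\noindent{\bfseries Question 3}: What is the least constant $d$ for which Theorem \ref{thm:dichotomy} holds?

\end{document}
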